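\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We prove that Zilber's trichotomy fails for subsets of the complex field. More precisely, we construct a set $M\subset\mathbb C$ which, equipped with the traces of all complex algebraic varieties, is strongly minimal, is not locally modular, and interprets no infinite group. The structure obtained is Hrushovski's counterexample to Zilber's conjecture, and its ternary relation is cut out by a single polynomial. The construction also works in positive characteristic and inside a real closed field. Thus the restricted trichotomy, over algebraically closed or o-minimal fields, is false if the universe is not required to be definable.
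\end{abstract}

\title{Hrushovski's Strongly Minimal Set Inside the Complex Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S: intro}

Let $K$ be a field and let $M\subset K$. A \textit{trace} on $M$ is a set $Z\cap M^n$, where $Z\subset K^n$ is the zero set of some polynomials over $K$. We write $M_{\ind}$ for the structure on $M$ with a predicate for every trace. We prove:

\begin{introtheorem}\label{T: main}
Let $K$ be an uncountable algebraically closed field of any characteristic, or an $\aleph_1$-saturated real closed field. Then there is a countable set $M\subset K$ such that $M_{\ind}$ is strongly minimal, is not locally modular, and interprets no infinite group.

In fact, there is a polynomial $F\in K[x,y,z]$ such that $(M,\{F=0\}\cap M^3)$ is Hrushovski's strongly minimal structure, and every trace on $M$ is definable in this structure.
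\end{introtheorem}

So the standard counterexample to Zilber's conjecture already occurs in algebraic geometry. It is a subset of the affine line, carrying no relations other than those given by polynomial equations.

\subsection{History and the Restricted Trichotomy}

Zilber conjectured that a strongly minimal structure is either locally modular or interprets an algebraically closed field. Hrushovski \cite{Hr93} refuted this with a combinatorial amalgamation construction. The trichotomy nevertheless holds for Zariski geometries \cite{HZ}, and it has since been treated as a principle governing structures of geometric origin.

One test of this principle concerns \textit{relics} of a tame structure $\mathcal K$: structures whose universe and relations are interpretable in $\mathcal K$. For algebraically closed fields, the trichotomy for relics was proved by Castle \cite{CasACF0} in characteristic zero, and by Castle, Hasson and Ye \cite{CHY} in general. Peterzil conjectured the same for o-minimal structures. In that setting, over a real closed field, a non-locally modular strongly minimal relic cannot have dimension one \cite{HOP}; Castle \cite{Cas} showed that its dimension is exactly two; and the trichotomy holds if it expands a two-dimensional group \cite{EHP}. See \cite{CH} for $T$-convex fields.

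A second test comes from Diophantine applications. There the relations are algebraic, but the universe is a non-definable subset of a variety. For a finite rank subgroup of a complex semiabelian variety, the Mordell--Lang theorem says that the traces form a one-based structure \cite{Pi}. The minimal types used in \cite{Hr96} are also subsets of varieties, structured by their traces, and they satisfy the trichotomy.

The two tests suggest a common statement: the trichotomy should hold for $M_{\ind}$ whenever it is strongly minimal. Theorem \ref{T: main} shows that this statement is false. It also shows that the dimension theorem of \cite{HOP} and \cite{Cas} needs a definable universe, since our $M$ can be taken inside the line over a real closed field. The proofs in \cite{CasACF0}, \cite{CHY} and \cite{Cas} study points at which two solutions of a system of equations collide, and a non-definable set is free to omit those points.

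Strong minimality plays no role in our construction. Call a 3-uniform hypergraph \textit{$c$-sparse} if no finite set contains more edges than points, and a system of $s$ edges in $s$ unknown points never has more than $c^s$ disjoint solutions (Definition \ref{D: sparse}). Let $d$ be Hrushovski's dimension function, recalled in Section \ref{S: prelim}. Theorem \ref{T: main} is a special case of:

\begin{introtheorem}\label{T: general}
Let $c$ be a positive integer and $k$ a prime field. There are a purely transcendental extension $L/k$ of degree six, and a symmetric polynomial $F\in L[x,y,z]$, with the following property. Every $c$-sparse hypergraph $(M,R)$ can be identified with a subset of a field $L(M)\supset L$ so that:
\begin{enumerate}
\item $R$ is the trace of $\{F=0\}$.
\item For every field $K\supset L(M)$, every trace on $M\subset K$ is definable in $(M,R)$.
\item $\trdeg(L(Y)/L)=d(Y)$ for every finite $Y\subset M$.
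\item If $k=\mathbb Q$, then $L(M)$ is formally real.
\end{enumerate}
\end{introtheorem}

The main assertion is (2). It is a finiteness statement of Mordell--Lang type: whether a given polynomial vanishes at a tuple from $M$ is decided by a bounded configuration of edges around that tuple.

\subsection{Past Results}

Earlier geometric models for Hrushovski's constructions are transcendental and have infinite rank. Zilber \cite{Zil} introduced the theory of a generic function on a field, and Wilkie \cite{Wil} and Koiran \cite{Ko2} showed that certain entire functions realize it. Koiran \cite{Ko1} also obtained it as the limit theory of generic polynomials, with the degree tending to infinity. In these models the function has infinitely many independent coefficients. Our $F$ has only finitely many, so genericity of the coefficients gives no direct control over large systems of equations. This is the main difficulty.

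Evans \cite{Ev2} identified the finite pieces of Hrushovski's pregeometry with strict gammoids, which are representable matroids. That result concerns the closure operator, and does not realize the relation $R$ by a fixed equation. We rely on another idea of Evans \cite{Ev1}: by Hall's theorem, the predimension inequality amounts to the existence of an \textit{orientation}, in which each edge is assigned to one of its own vertices.

\subsection{Summary of Proof}

For a finite sparse hypergraph $X$, consider the system of equations $F(x_u,x_v,x_w)=0$, one for each edge $\{u,v,w\}$. Its solution set may have many components, and we make no attempt to describe them all. Instead, we single out one component $V_X$, show that it does not depend on any choices, and embed $M$ so that suitable finite subsets are generic points of these components. The steps are as follows.

\begin{enumerate}
\item We take $F$ to be a deformation of a product. Most factors have the form $x-\eps_1^{j+1}-\eps_1y^q-\eps_2z^q$, where $q$ is a power of a prime $p$. Modulo $p$, a power series $x$ satisfying such an equation determines $j$, $y$ and $z$. This is the familiar coding of tuples by coordinates in a $p$-basis.
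\item An orientation of $X$, together with a color $j$ for each edge, gives a power series solution. Each coordinate encodes the colored tree of descendants of its vertex. If these trees are all different, the solution is a smooth point (Section \ref{S: solutions}).
\item A bounded number of colors suffices to make the trees different, in all orientations at once. This is purely combinatorial, and is proved in the appendix.
\item Two further factors of $F$ let us change the orientation or color of one edge at a time, passing only through smooth points. So all our solutions lie on the same component $V_X$ (Section \ref{S: component}).
\item Suppose that $Y\subset X$, and that no small subset of $X$ lowers the predimension of $Y$. Menger's theorem gives long disjoint paths leaving $Y$. By recoloring along them, we avoid any given proper subvariety of $V_Y$ (Section \ref{S: density}).
\end{enumerate}

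Theorem \ref{T: general} then follows by compactness (Section \ref{S: proof}).

\section{Preliminaries}\label{S: prelim}

Throughout, `definable' allows parameters. A \textit{hypergraph} is a set $M$ with a set $R$ of three-element subsets, called \textit{edges}. We view $R$ as a symmetric ternary relation, and give subsets of $M$ the induced edges. For finite $X\subset M$, let $\delta(X)$ be $|X|$ minus the number of edges contained in $X$.

\subsection{Sparse Hypergraphs}

Let $A,B\subset M$ be disjoint finite sets with $B\neq\emptyset$. Let $E$ be a set of edges contained in $A\cup B$, each meeting $B$. A \textit{copy} of $(B,E)$ over $A$ is an injection $\varphi:B\rightarrow M-A$ such that $\varphi\cup\mathrm{id}_A$ sends each member of $E$ to an edge. Copies are \textit{disjoint} if their images are.

\begin{definition}\label{D: sparse}
A hypergraph $M$ is \textit{$c$-sparse} if:
\begin{enumerate}
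\item $\delta(X)\geq 0$ for all finite $X\subset M$.
\item For all $A,B,E$ as above with $|E|=|B|$, every family of pairwise disjoint copies of $(B,E)$ over $A$ has at most $c^{|B|}$ members.
\end{enumerate}
\end{definition}

These conditions are given by universal sentences, so they pass to subsets and to elementary extensions.

Let $M$ be $c$-sparse and $Y\subset M$ finite. We say that $Y$ is \textit{$n$-strong} in $M$ if $\delta(Y\cup B)\geq\delta(Y)$ for all $B\subset M$ with $|B|\leq n$. It is \textit{strong} if it is $n$-strong for all $n$. We set
$$d(Y)=\min\{\delta(X):Y\subset X\subset M,\ X\textrm{ finite}\}.$$
Any $X$ attaining this minimum is strong. So every finite set is contained in a finite strong set.

\subsection{Hrushovski's Structure}

A pair of disjoint finite sets $(B,A)$ in a hypergraph, with $B\neq\emptyset$, is \textit{minimal} if the following hold: $\delta(A\cup B)=\delta(A)$; $\delta(A\cup B')>\delta(A)$ for every non-empty proper $B'\subset B$; and each point of $A$ lies on an edge of $A\cup B$ that meets $B$. Note that then $|A|\leq 2|B|$. The following is from \cite{Hr93}; see \cite{Zie} for the version with a symmetric relation.

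\begin{fact}\label{F: Hrushovski}
Let $\mu$ assign an integer $\mu(B/A)\geq\delta(A)$ to each isomorphism type of minimal pair. Then there is a countable hypergraph $M_\mu$ such that:
\begin{enumerate}
\item $\delta(X)\geq 0$ for all finite $X\subset M_\mu$.
\item For each minimal pair $(B,A)$ in $M_\mu$, any family of pairwise disjoint sets isomorphic to $B$ over $A$ has at most $\mu(B/A)$ members.
\item $M_\mu$ is strongly minimal, and $d$ is its Morley rank on tuples.
\item $M_\mu$ is not locally modular and interprets no infinite group.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L: Hrushovski sparse}
If $\mu(B/A)\leq c^{|B|}$ for all minimal pairs, then $M_\mu$ is $(c+2)$-sparse.
\end{lemma}
\begin{proof}
Let $A,B,E$ be as in Definition \ref{D: sparse}(2), and fix a family of pairwise disjoint copies. Choose a non-empty $B'\subset B$, minimal such that $A\cup B'$ contains at least $|B'|$ members of $E$. Let $A'$ be the set of points of $A$ on those members, so $|A'|\leq 2|B|$. Let $B_1,\dots,B_m$ be the images of $B'$ under our copies.

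Each $B_i$ satisfies $\delta(A'\cup B_i)\leq\delta(A')$. The $B_i$ are disjoint and $\delta\geq 0$, so the inequality is strict for at most $\delta(A')\leq 2|B|$ indices. For every other index, the edges of $A'\cup B_i$ meeting $B_i$ are exactly the ones coming from $E$. So these $B_i$ are isomorphic over $A'$, and by the choice of $B'$ the pairs $(B_i,A')$ are minimal. Thus $m\leq 2|B|+c^{|B|}\leq(c+2)^{|B|}$.
\end{proof}

\subsection{Orientations and Colorings}

Let $X$ be a finite $c$-sparse hypergraph.

\begin{definition}
A \textit{flag} is an ordered triple $(v,v_1,v_2)$ whose underlying set is an edge. We say that $v$ \textit{owns} the flag and its edge, and we call $v_1$ and $v_2$ the first and second \textit{children}.

A \textit{partial orientation} is a set $o$ of flags with distinct owners and distinct underlying edges. It is an \textit{orientation} if every edge occurs. A \textit{root} of $o$ is a vertex owning no flag of $o$. We view $o$ as a directed graph, with an arc from each owner to each of its two children.
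\end{definition}

If $o$ is an orientation of $X$ and $Y\subset X$, then the flags of $o$ lying in $Y$ form an orientation $o|_Y$ of $Y$.

\begin{lemma}\label{L: orientations}
\begin{enumerate}
\item $X$ has an orientation, and every orientation has exactly $\delta(X)$ roots.
\item Let $Y\subset X$, and suppose $\delta(Z)\geq\delta(X)$ whenever $Y\subset Z\subset X$. Then $X$ has an orientation whose roots all lie in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Hall's theorem, since $\delta\geq 0$. For (2), take an orientation with as many roots in $Y$ as possible, and suppose $r\notin Y$ is a root. There is no directed path from $Y$ to $r$: otherwise we could pass each edge along a simple such path to the next vertex, creating one more root in $Y$. So the set $Z$ of vertices from which $r$ is unreachable contains $Y$. Every non-root in $Z$ owns an edge inside $Z$, and $r\notin Z$. Hence $\delta(Z)<\delta(X)$, a contradiction.
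\end{proof}

\begin{definition}\label{D: separating}
A \textit{coloring} of $X$ is a function $\kappa$ defined on the set of all flags. Given a partial orientation $o$, a \textit{congruence} of $(o,\kappa)$ is an equivalence relation $\sim$ on $X$ with the following property. Whenever $v\sim w$ and $v\neq w$, there are flags $(v,v_1,v_2)$ and $(w,w_1,w_2)$ in $o$, of the same color, with $v_1\sim w_1$ and $v_2\sim w_2$.

We call $\kappa$ \textit{separating} if, for every partial orientation $o$, the only congruence of $(o,\kappa)$ is equality.
\end{definition}

A separating coloring of $X$ restricts to a separating coloring of any subset. We prove the following in Appendix \ref{A: colorings}.

\begin{proposition}\label{P: coloring}
Every finite $c$-sparse hypergraph has a separating coloring with at most $48(c+2)$ colors.
\end{proposition}

\section{The Setting}\label{S: setting}

\begin{assumption}\label{A: setting}
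\textbf{Through the proof of Theorem \ref{T: general}, we fix a positive integer $c$ and a prime field $k$. In Sections \ref{S: setting}--\ref{S: density}, the letters $X$ and $Y$ denote finite $c$-sparse hypergraphs.} We also fix the following.
\begin{enumerate}
\item If $k=\mathbb F_p$, let $\Lambda=k$. If $k=\mathbb Q$, let $\Lambda=\mathbb Z$ and $p=2$.
\item Let $N=48(c+2)$, and let $q$ be a power of $p$ with $q>N^2+1$.
\item The set of colors is $\{1,\dots,N^2\}$, which we identify with $\{1,\dots,N\}^2$.
\end{enumerate}
\end{assumption}

Thus a coloring is a pair $\kappa=(\kappa',\kappa'')$. We call $\kappa$ \textit{admissible} if at least one of $\kappa',\kappa''$ is separating. Admissible colorings exist by Proposition \ref{P: coloring}. They are separating, and they restrict to admissible colorings of subsets.

\begin{definition}\label{D: F}
Let $P=(\alpha,\theta_1,\theta_2,\eps_1,\eps_2,\eta)$ be a tuple of indeterminates, and let $L=k(P)$. For each color $j$, set
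$$f_j(x,y,z)=x-\eps_1^{j+1}-\eps_1y^q-\eps_2z^q.$$
Set $g(x,y,z)=(\alpha-x)(\alpha-y)(\alpha-z)$. Finally, define $F(x_1,x_2,x_3)$ by
$$F=(g-\theta_1)(g-\theta_2)\prod_{j=1}^{N^2}\ \prod_{\pi\in S_3}f_j(x_{\pi(1)},x_{\pi(2)},x_{\pi(3)})\;-\;\eta.$$
\end{definition}

Both $F$ and $g$ are symmetric. So, given variables $x_v$ for $v\in X$, we may write $F(x_e)$ and $g(x_e)$ for an edge $e$. The displayed factors of $F(x_e)+\eta$ are called the \textit{sheets} of $e$. There is one \textit{ordinary} sheet $f_j(x_v,x_{v_1},x_{v_2})$ for each color $j$ and each flag $(v,v_1,v_2)$ on $e$. There are two \textit{special} sheets, $g(x_e)-\theta_1$ and $g(x_e)-\theta_2$.

\begin{notation}
We write $x_X=(x_v)_{v\in X}$. Let $\Conf(X)$ be the closed subscheme of affine space over $k$, with coordinates $(P,x_X)$, defined by the equations $F(x_e)=0$ for all edges $e$ of $X$. Note that the parameters $P$ are among the coordinates.
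\end{notation}

\section{Power Series Solutions}\label{S: solutions}

We now construct smooth points of $\Conf(X)$ in the fiber $\eta=0$. Take indeterminates $t_v$ for $v\in X$, and set
$$D_0=\Lambda[t_v:v\in X][[\eps_1,\eps_2]],\qquad D=D_0[\alpha,\theta_1,\theta_2].$$
Both $D$ and $D/pD$ are domains, and $k$ embeds in the fraction field of $D$. So a solution of our equations in $D$ gives a point of $\Conf(X)$. If $z'$ is obtained from such a solution $z$ by applying a ring homomorphism, we call $z'$ a \textit{specialization} of $z$. In that case, every closed subset of $\Conf(X)$ containing $z$ also contains $z'$.

\begin{definition}
A \textit{state} of $X$ is a triple $\sigma=(o,\kappa,\tau)$, where $o$ is a partial orientation, $\kappa$ is an admissible coloring, and $\tau$ is an injection into $\{1,2\}$ from the set of edges not occurring in $o$. The state is \textit{full} if $o$ is an orientation; we then write $\sigma=(o,\kappa)$.
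\end{definition}

A state \textit{selects} one sheet of each edge $e$. If $e$ occurs in $o$, it selects the ordinary sheet given by its flag and the color of that flag. Otherwise it selects $g(x_e)-\theta_{\tau(e)}$.

Fix a state $\sigma$. There is a unique family $(\xi_v)_{v\in X}$ in $D_0$ such that $\xi_r=t_r$ for each root $r$, and
\begin{equation}\label{E: recursion}
\xi_v=\eps_1^{\kappa(v,v_1,v_2)+1}+\eps_1\xi_{v_1}^q+\eps_2\xi_{v_2}^q\qquad\textrm{for all }(v,v_1,v_2)\in o.
\end{equation}
Indeed, the right side is a contraction for the $(\eps_1,\eps_2)$-adic topology. For the same reason, (\ref{E: recursion}) has a unique solution for any prescribed values in $D_0$ at the roots. That solution is obtained from $\xi$ by substituting the values for the $t_r$.

\begin{notation}
Let $z_\sigma$ be the point with $x_v=\xi_v$, with $\eta=0$, and with $\theta_{\tau(e)}=g(\xi_e)$ for each $e$ in the domain of $\tau$. The remaining parameters are left as indeterminates. Every selected sheet vanishes at $z_\sigma$, so $z_\sigma\in\Conf(X)$.
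\end{notation}

\begin{lemma}\label{L: decoding}
The following hold modulo $p$.
\begin{enumerate}
\item The elements $\xi_v$ are pairwise distinct.
\item For $u,v,w\in X$, not necessarily distinct, $f_j(\xi_u,\xi_v,\xi_w)=0$ if and only if $(u,v,w)$ is a flag of $o$ with color $j$.
\item If $e\neq e'$ are edges, then $g(\xi_e)\neq g(\xi_{e'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $D_0/pD_0$. There, a $q$-th power is a series in $\eps_1^q$ and $\eps_2^q$. Also $2\leq j+1<q$ for every color $j$. Sorting monomials by their exponents modulo $q$, we see that the element
$$\eps_1^{j+1}+\eps_1a^q+\eps_2b^q$$
determines $j$, $a^q$ and $b^q$, and therefore $j$, $a$ and $b$. No $t_r$ has this form, since $t_r\notin(\eps_1,\eps_2)$.

It follows that the relation $\xi_v=\xi_w$ is a congruence of $(o,\kappa)$. As $\kappa$ is separating, we get (1). For (2), suppose $f_j(\xi_u,\xi_v,\xi_w)=0$. Then $u$ is not a root, so it owns a flag $(u,u_1,u_2)\in o$. By the first paragraph, this flag has color $j$, and $\xi_{u_1}=\xi_v$ and $\xi_{u_2}=\xi_w$. Now use (1). The converse is (\ref{E: recursion}). Finally, $g(\xi_e)$ is a polynomial in $\alpha$ whose roots are the $\xi_v$ with $v\in e$. So (3) follows from (1).
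\end{proof}

Let $z$ be a point of $\Conf(X)$ with $\eta=0$ and with coordinates in $D$ (or in the corresponding ring for a larger hypergraph). Call an edge \textit{regular at $z$ for $\sigma$} if its selected sheet vanishes at $z$, and all its other sheets are non-zero at $z$ modulo $p$. By Lemma \ref{L: decoding}, every edge is regular at $z_\sigma$ for $\sigma$.

\begin{lemma}\label{L: smooth}
Let $z$ be as above.
\begin{enumerate}
\item If every edge is regular at $z$ for $\sigma$, then $\Conf(X)$ is smooth over $k$ at $z$. If moreover $\sigma$ is full, with set of roots $T$, then the projection to the coordinates $(P,x_T)$ is \'etale at $z$.
\item Suppose two sheets of one edge $e_0$ vanish at $z$, and all other edges are regular at $z$ for $\sigma$. Then again $\Conf(X)$ is smooth at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_e$ be the selected sheet of $e$. Let $y_e$ be the variable $x_v$ if $e$ is owned by $v$, and the variable $\theta_{\tau(e)}$ if $h_e$ is special. The $y_e$ are distinct. Order the edges so that those with special sheets come last. Since $p$ divides $q$, the matrix $(\partial h_e/\partial y_{e'})$ is triangular modulo $p$, with diagonal entries $\pm1$.

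If $e$ is regular, then at $z$ we have $dF(x_e)=U_e\,dh_e-d\eta$, where $U_e$ is non-zero modulo $p$. So in (1), the Jacobian minor of the equations with respect to the $y_e$ is non-zero. This gives both assertions.

In (2), we have $dF(x_{e_0})=-d\eta$ at $z$. So the minor with respect to $\eta$ and the $y_e$ for $e\neq e_0$ is non-zero.
\end{proof}

A smooth point lies on exactly one irreducible component. We let $V_\sigma$ be the component of $\Conf(X)$ containing $z_\sigma$, with its reduced structure.

\section{The Principal Component}\label{S: component}

In this section we show that $V_\sigma$ depends only on $X$. The special sheets were included in $F$ for this purpose: they allow us to detach one edge from its owner and reattach it differently.

\begin{lemma}\label{L: move}
Let $\sigma=(o,\kappa,\tau)$ be a state, let $e$ be an edge occurring in $o$, and let $i\in\{1,2\}$ lie outside the image of $\tau$. Let $\sigma'$ be obtained by deleting the flag on $e$ from $o$, and setting $\tau(e)=i$. Then $V_\sigma=V_{\sigma'}$.
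\end{lemma}
\begin{proof}
Let $\xi$ be the solution of (\ref{E: recursion}) for $\sigma$. Let $z$ be the specialization of $z_\sigma$ given by $\theta_i\mapsto g(\xi_e)$.

Let $v$ be the owner of $e$ in $o$. Then $v$ is a root for $\sigma'$, and $\xi$ satisfies the equations (\ref{E: recursion}) for $\sigma'$. By uniqueness, the substitution $t_v\mapsto\xi_v$ takes the solution for $\sigma'$ to $\xi$. It therefore takes $z_{\sigma'}$ to $z$. So $z\in V_\sigma\cap V_{\sigma'}$.

Two sheets of $e$ vanish at $z$. Every other edge is regular at $z$ for $\sigma$, by Lemma \ref{L: decoding}. So $z$ is a smooth point by Lemma \ref{L: smooth}(2), and lies on only one component.
\end{proof}

\begin{proposition}\label{P: unique}
All full states of $X$ determine the same component.
\end{proposition}
\begin{proof}
First fix an orientation $o$. Suppose two admissible colorings differ on a single flag. If the flag is not in $o$, they give the same point. If it is in $o$, delete it and move its edge to the first special sheet. The two resulting states give the same point, so by Lemma \ref{L: move} the original states give the same component.

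Any two admissible colorings are connected by such changes. To see this, fix a separating coloring $\kappa_0$ with $N$ colors, and let $(\kappa',\kappa'')$ be admissible, say with $\kappa'$ separating. Change $\kappa''$ to $\kappa_0$ one flag at a time, and then change $\kappa'$ to $\kappa_0$ one flag at a time. Every intermediate coloring is admissible. Thus the component does not depend on the coloring.

Now fix the coloring, and let $o$ and $o'$ be orientations. We use induction on the number of edges whose flags in $o$ and $o'$ differ. By two applications of Lemma \ref{L: move}, the following move preserves the component of a state, provided a special sheet is unused:
\begin{itemize}
\item[$(*)$] Delete the flag on an edge, and replace it by any flag on that edge whose owner is a root after the deletion.
\end{itemize}
Let $e_1$ be an edge on which $o$ and $o'$ differ. Given $e_i$, let $v_i$ be its owner in $o'$. If $v_i$ is not a root of $o$, let $e_{i+1}$ be the edge it owns in $o$. The orientations differ on every $e_i$.

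If some $v_i$ is a root of $o$, use $(*)$ to give $e_i$ its flag from $o'$, and conclude by induction. Otherwise, since $e_i\mapsto e_{i+1}$ is injective, the sequence returns to $e_1$. Say $e_{m+1}=e_1$ with $m\geq 1$ least. Move $e_1$ to the first special sheet. This makes $v_m$ a root. Using $(*)$ and the second special sheet, we can now give $e_m,e_{m-1},\dots,e_2$ their flags from $o'$, in that order. At the end $v_1$ is a root, and Lemma \ref{L: move} lets us give $e_1$ its flag from $o'$. Again we conclude by induction.
\end{proof}

\begin{definition}
The \textit{principal component} $V_X$ is the component given by Proposition \ref{P: unique}. We let $I(X)\subset k[P,x_X]$ be its prime ideal.
\end{definition}

Since $I(X)$ depends on no choices, it is preserved by isomorphisms of hypergraphs. Lemma \ref{L: smooth}(1) gives:

\begin{lemma}\label{L: basis}
If $T$ is the set of roots of an orientation of $X$, then $(P,x_T)$ is a transcendence basis of $k(V_X)$ over $k$. In particular, $I(X)\cap k[P]=0$.
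\end{lemma}

\begin{lemma}\label{L: restriction}
If $Y\subset X$, then $I(Y)\subset I(X)$.
\end{lemma}
\begin{proof}
Let $\sigma=(o,\kappa)$ be a full state of $X$, and let $\sigma|_Y$ be its restriction to $Y$. Let $z$ be the image of $z_\sigma$ under the projection $\Conf(X)\rightarrow\Conf(Y)$. By uniqueness in (\ref{E: recursion}), $z$ is a specialization of $z_{\sigma|_Y}$, so $z\in V_Y$. Every edge of $Y$ is regular at $z$ for $\sigma|_Y$, so $z$ lies on no other component of $\Conf(Y)$. The image of $V_X$ is irreducible and contains $z$. Hence it is contained in $V_Y$.
\end{proof}

\section{Zariski Density}\label{S: density}

We now prove a uniform converse to Lemma \ref{L: restriction}.

\begin{proposition}\label{P: density}
Let $Q\in k[P,x_Y]$ with $Q\notin I(Y)$. Then there is an $n$ such that $Q\notin I(X)$ for every $X\supset Y$ in which $Y$ is $n$-strong.
\end{proposition}

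The combinatorial input is the following.

\begin{lemma}\label{L: paths}
Let $\ell\geq 1$, and suppose $Y$ is $2^{\ell+1}\delta(Y)$-strong in $X$. Let $o$ be an orientation of $X$, and let $T$ be the set of roots of $o|_Y$. Then there are pairwise disjoint directed paths, one starting at each point of $T$, each of which has at least $\ell$ arcs or ends at a root of $o$.
\end{lemma}
\begin{proof}
Let $Z$ consist of the roots of $o$, together with all vertices that cannot be reached from $T$ in fewer than $\ell$ steps. It suffices to find $|T|$ disjoint paths from $T$ to $Z$. If there are none, Menger's theorem gives a set $S$ with $|S|<|T|$ meeting every path from $T$ to $Z$.

Let $B$ be the set of endpoints of paths that start in $T$ and avoid $S$ except possibly at their last vertex. Then $T\subset B$, and $B-S$ is disjoint from $Z$. So every point of $B$ is reached from $T$ in at most $\ell$ steps, and $|B|\leq 2^{\ell+1}|T|=2^{\ell+1}\delta(Y)$.

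Each vertex of $B-S$ owns an edge inside $B$, and each vertex of $Y-T$ owns an edge inside $Y$. Therefore $\delta(Y\cup B)\leq|S|<|T|=\delta(Y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: density}]
Let $T$ be the set of roots of some orientation of $Y$. We will attach an integer $\ell(T)\geq 1$ to $T$, and take $n=2^{\ell+1}\delta(Y)$, where $\ell$ is the largest of the finitely many $\ell(T)$.

By Lemma \ref{L: basis}, $Q$ is a non-zero element of $k[V_Y]$ which is algebraic over $k(P,x_T)$. Taking the constant term of a minimal equation for it, we find a non-zero polynomial
$$Q_T\in\Lambda[P,x_T]\cap\big((Q)+I(Y)\big).$$
Write $Q_T=\eta^aQ_1$, with $Q_1$ not divisible by $\eta$. View $Q_1|_{\eta=0}$ as a polynomial in $\alpha,\theta_1,\theta_2$, and choose a non-zero coefficient. Divide it by the largest possible power of $\eps_2$, and then set $\eps_2=0$. We obtain a non-zero polynomial $Q_2\in\Lambda[\eps_1,x_T]$.

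For an infinite sequence of colors $\lambda=(\lambda_0,\lambda_1,\dots)$, define $y(\lambda)\in\Lambda[[\eps_1]]$ by the recursion
$$y(\lambda_0,\lambda_1,\dots)=\eps_1^{\lambda_0+1}+\eps_1\,y(\lambda_1,\lambda_2,\dots)^q.$$
Modulo $\eps_1^m$, the series $y(\lambda)$ depends only on the first $m$ colors. As in Lemma \ref{L: decoding}, $y(\lambda)$ determines $\lambda$. Recall that colors are pairs, so we may write $\lambda=(\lambda',\lambda'')$, with $\lambda'$ and $\lambda''$ sequences in $\{1,\dots,N\}$.

\begin{claim}\label{C: uniform}
There is $\ell(T)\geq 1$ with the following property. For all sequences $(\lambda'_r)_{r\in T}$, there are sequences $(\lambda''_r)_{r\in T}$ such that
$$Q_2\big(\eps_1,(y(\lambda'_r,\lambda''_r))_{r\in T}\big)\not\equiv 0\pmod{\eps_1^{\ell(T)}}.$$
\end{claim}
\begin{proof}
Fix the $\lambda'_r$. As $\lambda''_r$ varies, $y(\lambda'_r,\lambda''_r)$ takes infinitely many values. A non-zero polynomial over a domain cannot vanish on a product of infinite sets. So for some choice of the $\lambda''_r$, the displayed value is non-zero modulo some $\eps_1^m$. The same choice and the same $m$ work for all families that agree with $(\lambda'_r)$ in the first $m$ terms. The space of families $(\lambda'_r)_{r\in T}$ is compact, so a single exponent works for all of them.
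\end{proof}

Now suppose $Y$ is $n$-strong in $X$. Choose an orientation $o$ of $X$, let $T$ be the set of roots of $o|_Y$, and take paths as in Lemma \ref{L: paths}. Truncate them to have at most $\ell$ arcs. After swapping the two children in some flags, we may assume each path always moves to the first child.

Choose a separating coloring $\kappa'$ of $X$ with $N$ colors. For $r\in T$, let $\lambda'_r$ be any sequence beginning with the $\kappa'$-colors of the flags used by the path from $r$. Take $(\lambda''_r)$ as in Claim \ref{C: uniform}, and put $\lambda_r=(\lambda'_r,\lambda''_r)$. The paths are disjoint, so there is a coloring $\kappa''$ whose values along the path from $r$ are the initial terms of $\lambda''_r$. Then $\kappa=(\kappa',\kappa'')$ is admissible, and $\sigma=(o,\kappa)$ is a full state.

Consider the solution $\xi$ for $\sigma$, and set $\eps_2=0$. If the path from $r$ has $m<\ell$ arcs, it ends at a root $u$ of $o$. In that case, substitute for $t_u$ the value of $y$ at the sequence $\lambda_r$ with its first $m$ terms removed. After these substitutions, (\ref{E: recursion}) gives
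$$\xi_r\equiv y(\lambda_r)\pmod{\eps_1^\ell}\qquad\textrm{for all }r\in T.$$
So $Q_2$ does not vanish at the resulting point. The $\xi_v$ do not involve $\alpha,\theta_1,\theta_2$, and these remain indeterminates in $z_\sigma$. By the construction of $Q_2$, it follows that $Q_1(z_\sigma)\neq 0$.

Thus $Q_1\notin I(X)$. Also $\eta\notin I(X)$, by Lemma \ref{L: basis}. Since $I(X)$ is prime, $Q_T\notin I(X)$. Finally, $I(Y)\subset I(X)$ by Lemma \ref{L: restriction}, so $Q\notin I(X)$.
\end{proof}

\section{Proof of the Main Theorem}\label{S: proof}

\begin{proof}[Proof of Theorem \ref{T: general}]
Take $L$ and $F$ from Definition \ref{D: F}, and let $(M,R)$ be $c$-sparse. The finite strong subsets of $M$ form a directed family with union $M$. If $Y\subset X$ are two of them, then Lemma \ref{L: restriction} and Proposition \ref{P: density} give
$$I(X)\cap k[P,x_Y]=I(Y).$$
So the union $I$ of the ideals $I(X)$, over all finite strong $X$, is a prime ideal of $k[P,x_M]$ with $I\cap k[P,x_X]=I(X)$ for each such $X$. The fraction field of $k[P,x_M]/I$ is the union of the fields $k(V_X)$, and it contains $L$ by Lemma \ref{L: basis}.

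Send $v\in M$ to the image of $x_v$ in this field. The map is injective, because by Lemma \ref{L: decoding}(1) no difference $x_v-x_w$ with $v\neq w$ vanishes on a principal component. We identify $M$ with its image, so that our field is $L(M)$.

(1) The polynomial $F$ vanishes on edges by construction. Suppose $u,v,w\in M$ do not form an edge. Choose a finite strong $X$ containing them, and a full state $\sigma$ of $X$. By Lemma \ref{L: decoding}(2), no factor $f_j$ vanishes at any permutation of $(\xi_u,\xi_v,\xi_w)$. Neither do the factors $g-\theta_i$, as the $\theta_i$ are indeterminates in $z_\sigma$. So $F(x_u,x_v,x_w)$ is non-zero at $z_\sigma$, and does not belong to $I(X)$.

(2) First let $Q\in k[P,y_1,\dots,y_m]$. Let $M^*$ be an $\aleph_0$-saturated elementary extension of $(M,R)$. It is $c$-sparse, so the construction above applies to it. Finite strong subsets of $M$ remain strong in $M^*$. So $Q$ vanishes at a tuple from $M$ in one construction if and only if it does in the other.

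Let $a\in(M^*)^m$, and choose a finite strong $Y\subset M^*$ containing $a$. By Lemma \ref{L: restriction} and Proposition \ref{P: density}, there is $n$ such that, for every finite $c$-sparse $X\supset Y$ in which $Y$ is $n$-strong,
$$Q(P,x_a)\in I(X)\iff Q(P,x_a)\in I(Y).$$
There is a formula $\psi_a(y)$ without parameters which says: some isomorphism from $Y$ onto an $n$-strong subset sends $a$ to $y$. The tuple $a$ satisfies $\psi_a$. Suppose $b$ also does, and apply the displayed equivalence to a finite strong set containing the corresponding image of $Y$. Since principal components are preserved by isomorphisms, we see that $Q$ vanishes at $b$ if and only if it vanishes at $a$.

So both the zero set of $Q$ in $(M^*)^m$ and its complement are unions of $\emptyset$-definable sets. By saturation, the zero set is $\emptyset$-definable. The same formula defines the zero set of $Q$ in $M^m$.

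Now let $K\supset L(M)$ and $Q\in K[y_1,\dots,y_m]$. Write $Q=\sum_ib_iQ_i$, where the $b_i\in K$ are linearly independent over $L(M)$, and the $Q_i$ have coefficients in $L(M)$. A tuple from $M$ is a zero of $Q$ if and only if it is a zero of every $Q_i$. After clearing denominators, each $Q_i$ is a polynomial over $k[P]$ in $y$ and finitely many elements of $M$. So its zero set in $M^m$ is definable by the previous case. Every trace is a finite intersection of such zero sets.

(3) Choose a finite $X\supset Y$ with $\delta(X)=d(Y)$. Then $X$ is strong. By Lemma \ref{L: orientations}, $X$ has an orientation whose $\delta(X)$ roots all lie in $Y$. By Lemma \ref{L: basis}, these roots form a transcendence basis of $L(X)$ over $L$, and hence of $L(Y)$ over $L$.

(4) Suppose $k=\mathbb Q$. The fraction field of $D$ is formally real. So for a full state $\sigma$, the local ring of $V_X$ at $z_\sigma$ is regular and has a formally real residue field. A regular local ring is dominated by a valuation ring with the same residue field, so by the Baer--Krull theorem its fraction field is also formally real. Thus every $k(V_X)$ is formally real, and so is their union $L(M)$.
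\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $\mu(B/A)=|A|+1$. Then $\delta(A)\leq\mu(B/A)\leq 3^{|B|}$ for every minimal pair. By Lemma \ref{L: Hrushovski sparse}, the structure $M=M_\mu$ is $5$-sparse. Apply Theorem \ref{T: general}, with $k$ the prime field of $K$.

The field $L(M)$ is countable, and it is formally real if $k=\mathbb Q$. So it embeds in $K$. By Theorem \ref{T: general}(1) and (2), the structures $M_{\ind}$ and $M_\mu$ have the same definable sets. Now apply Fact \ref{F: Hrushovski}.
\end{proof}

\begin{remark}
The proof applies to every $\mu$ of at most exponential growth, and to every model of the theory of $M_\mu$, provided $K$ is large enough to contain $L(M)$. By Theorem \ref{T: general}(3), the Morley rank of a tuple is its transcendence degree over $L$. In particular, Hrushovski's pregeometry is the restriction to $M$ of field-theoretic algebraic dependence over $L$.
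\end{remark}

\begin{remark}
By \cite{CZ}, expanding an algebraically closed field by a predicate for a subset gives a stable structure whenever the induced structure on the subset is stable. So for $M\subset\mathbb C$ as in Theorem \ref{T: main}, the pair $(\mathbb C,+,\cdot,M)$ is stable.
\end{remark}

\begin{remark}
We have shown that $M_{\ind}$ and $M_\mu$ have the same definable sets. We have not shown that $M_{\ind}$ eliminates quantifiers, that is, that every definable set is a Boolean combination of traces. We also do not know whether $F$ can be taken to have algebraic coefficients. Finally, $M$ is not definable in $K$, so Theorem \ref{T: main} does not bear on Peterzil's conjecture as originally stated.
\end{remark}

\appendix
\section{Separating Colorings}\label{A: colorings}

Here we prove Proposition \ref{P: coloring}. The argument uses nothing from Sections \ref{S: setting}--\ref{S: proof}. We first treat a single orientation, and then deduce the general statement.

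\begin{assumption}
\textbf{Throughout the appendix, $X$ is a finite $c$-sparse hypergraph, $o^*$ is a fixed orientation of $X$, and $C=c+2$.}
\end{assumption}

The \textit{support} of an equivalence relation is the union of its classes of size at least two.

\subsection{One Orientation}

\begin{lemma}\label{L: one orientation}
There is a map $\gamma$ from $X$ to a set of size $8C$ with the following property. If each flag of $o^*$ is colored by the value of $\gamma$ at its owner, then the only congruence of $o^*$ is equality.
\end{lemma}
\begin{proof}
Run a depth-first search on the directed graph $o^*$. This produces a spanning forest. Let $T_v$ be the set consisting of $v$ and its descendants in the forest. We use the following standard properties (see \cite{Tar}).
\begin{enumerate}
\item[(D1)] Any two sets $T_u,T_{u'}$ are nested or disjoint. If they are disjoint, the search finishes one before it enters the other. We then say that the first \textit{precedes} the second, and there is no arc from the first to the second.
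\item[(D2)] If $B\subset X$ induces a strongly connected graph, and $u$ is the first vertex of $B$ visited, then $B\subset T_u$.
\end{enumerate}

Suppose $T_{u'}$ contains no roots. Call $u$ a \textit{rival} of $u'$ if $T_u$ precedes $T_{u'}$, and there is a bijection $\varphi:T_{u'}\rightarrow T_u$ with $\varphi(u')=u$ and the following property: after extending $\varphi$ by the identity outside $T_{u'}$, it sends the flag owned by each $x\in T_{u'}$ to the flag owned by $\varphi(x)$. The map $\varphi$ is determined by $u$, since every vertex of $T_{u'}$ is reachable from $u'$ within $T_{u'}$.

\begin{claim}\label{C: few rivals}
If $|T_{u'}|=s$, then $u'$ has at most $C^s$ rivals.
\end{claim}
\begin{proof}
Let $A$ be the set of vertices outside $T_{u'}$ that receive an arc from $T_{u'}$. Then $|A|\leq 2s$. The sets $T_u$, for $u$ a rival, all have size $s$, so they are pairwise disjoint by (D1). At most $2s$ of them meet $A$. The others give disjoint copies over $A$ of $(T_{u'},E)$, where $E$ consists of the $s$ edges owned by $T_{u'}$. So there are at most $2s+c^s\leq C^s$ rivals.
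\end{proof}

Given a map $\gamma_1:X\rightarrow\{1,\dots,2C\}$, say that $u'$ \textit{matches} a rival $u$ if $\gamma_1(\varphi(x))=\gamma_1(x)$ for all $x\in T_{u'}$. The next claim is a counting argument in the style of \cite{Ros}.

\begin{claim}\label{C: no match}
There is a map $\gamma_1$ for which no vertex matches a rival.
\end{claim}
\begin{proof}
We prove the following by induction on $s=|T_v|$. However $\gamma_1$ is defined on the vertices finished before the search enters $v$, there are at least $C^s$ ways to define it on $T_v$ so that no vertex of $T_v$ matches a rival.

Apply the inductive hypothesis to the subtrees immediately below $v$, in the order they were visited. This gives at least $C^{s-1}$ ways to define $\gamma_1$ on $T_v-\{v\}$. There are $2C$ choices for $\gamma_1(v)$. Each rival of $v$ excludes at most one of the resulting maps on $T_v$. By Claim \ref{C: few rivals}, at least $2C\cdot C^{s-1}-C^s=C^s$ maps remain.

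Now apply this statement to the trees of the forest, in order.
\end{proof}

Fix such a $\gamma_1$. Let $\gamma_0(v)\subset\{1,2\}$ record which of the two arcs leaving $v$ belong to the forest, with $\gamma_0(v)=\emptyset$ for roots of $o^*$. We show that $\gamma=(\gamma_0,\gamma_1)$ satisfies the lemma.

Suppose not. Choose a congruence $\sim$, other than equality, whose support $W$ is as small as possible. We make two observations.

First, suppose $v\sim w$ and $v\neq w$. Since $\gamma_0(v)=\gamma_0(w)$, their forest children correspond. Corresponding children are equivalent, and they are distinct because they have different parents in the forest. By induction,
\begin{equation}\label{E: subtrees}
|T_v|=|T_w|\qquad\textrm{and}\qquad T_v\subset W.
\end{equation}

Second, call $Z\subset W$ \textit{closed} if there is no arc from $Z$ to $W-Z$. For closed $Z$, the relation which agrees with $\sim$ on $Z$, and is equality elsewhere, is again a congruence. By minimality, it is either equality or has support $W$.

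Let $B$ be a strongly connected component of the graph induced on $W$ which is closed. Let $u$ be its first visited vertex. By (D2) and (\ref{E: subtrees}), $B\subset T_u\subset W$, so $B=T_u$ because $B$ is closed. By (\ref{E: subtrees}) again, $u$ is equivalent to no other vertex of $B$. The second observation now shows that $\sim$ is equality on $B$.

Let $W'$ be the set of vertices equivalent to a vertex of $B$. It is closed, and it properly contains $B$. Let $B'$ be a strongly connected component of the graph induced on $W'-B$, with no arc to the rest of $W'-B$. Let $\varphi:B'\rightarrow B$ send each vertex to the unique equivalent vertex of $B$. The set $B\cup B'$ is closed, and $\sim$ is not equality on it. So the restriction of $\sim$ to $B\cup B'$ has support $W$. Hence $W=B\cup B'$, and $\varphi$ is onto.

Let $u'$ be the first visited vertex of $B'$. Then $B'\subset T_{u'}$ by (D2), and
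$$|B|\leq|B'|\leq|T_{u'}|=|T_{\varphi(u')}|\leq|T_u|=|B|.$$
So $B'=T_{u'}$, the map $\varphi$ is a bijection, and $\varphi(u')=u$.

Let $x\in B'$, let $y$ be a child of $x$, and let $y^*$ be the corresponding child of $\varphi(x)$. Then $y\sim y^*$. If $y\notin W$, then $y^*=y$. If $y\in W$, then $y^*\in W$, so $y^*\in B$ because $B$ is closed. In that case $y^*=\varphi(y)$ if $y\in B'$, and $y^*=y$ if $y\in B$. Thus $\varphi$, extended by the identity, sends flags to flags as in the definition of a rival. It also preserves $\gamma_1$.

If $T_u$ precedes $T_{u'}$, then $u'$ matches its rival $u$. Otherwise $T_{u'}$ precedes $T_u$. Then there are no arcs between these two sets in either direction, and $\varphi^{-1}$ shows that $u$ matches its rival $u'$. Both cases contradict Claim \ref{C: no match}.
\end{proof}

\subsection{All Orientations}

\begin{proof}[Proof of Proposition \ref{P: coloring}]
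Let $\gamma$ be as in Lemma \ref{L: one orientation}. Any flag is obtained from the flag of $o^*$ on the same edge by a unique permutation $\pi\in S_3$. Give it the color $(\pi,\gamma(u))$, where $u$ is the owner of that edge in $o^*$. This defines a coloring $\kappa$ with at most $48C$ colors. We show that $\kappa$ is separating.

Let $o$ be a partial orientation, and let $\sim$ be a congruence of $(o,\kappa)$ with support $W$. Each $v\in W$ owns an edge $e_v$ in $o$. Let $u(v)$ be the owner of $e_v$ in $o^*$. The map $v\mapsto u(v)$ is injective.

Suppose $v\sim w$ and $v\neq w$. Their flags in $o$ have the same color, and corresponding entries are equivalent. Since the two permutations agree, we get:
\begin{itemize}
\item[$(\dagger)$] The flags owned by $u(v)$ and $u(w)$ in $o^*$ have equivalent corresponding entries, and $\gamma(u(v))=\gamma(u(w))$.
\end{itemize}
In particular, $u(v)$ and $u(w)$ are distinct and equivalent, so they lie in $W$. Thus $u$ is a permutation of $W$ which sends each class into a class. The induced map on the finite set of classes in $W$ is onto, hence injective. So every pair of distinct equivalent vertices has the form $(u(v),u(w))$ with $v\sim w$ and $v\neq w$.

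By $(\dagger)$, $\sim$ is a congruence of $o^*$ for the coloring in Lemma \ref{L: one orientation}. Therefore $\sim$ is equality.
\end{proof}

\end{document}
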